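\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\y}{\mathbf y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The sharp range for planar chord integrals]{The sharp Brunn-Minkowski range for chord integrals of symmetric planar bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chord integral; Brunn-Minkowski inequality; chord Minkowski problem; Riesz energy}
\subjclass[2020]{52A40; 52A10; 52A22}

\begin{abstract}
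Li, Wan, and Zhang proved the Brunn-Minkowski inequality for the planar chord integrals $I_q$ with $1\le q\le5$, and showed that rectangles violate it for $q>q_*\simeq5.881467$. We prove that $q_*$ is the exact threshold for centrally symmetric planar bodies. The inequality holds up to and including $q_*$, with equality only for homothetic bodies, and it suffices that the Minkowski combination be symmetric. As a consequence, for $q>0$, the planar chord Minkowski problem with even data has uniqueness among all convex bodies if and only if $q\le q_*$.
\end{abstract}

\maketitle

\section{Introduction}

Chord integrals are basic invariants of integral geometry. Write $\mathcal K^n$ for the convex bodies in $\R^n$ and $\mathcal K^n_e$ for the origin-symmetric ones. For $q>0$, the $q$-th \textit{chord integral} of $K\in\mathcal K^n$ is
\[
 I_q(K)=\int|K\cap\ell|^q\dd\ell,
\]
where $d\ell$ is the invariant measure on lines. Its degree of homogeneity is $d=n+q-1$. When $q>1$, it is a constant multiple of the energy
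\[
 \mathcal E_\beta(K)=\int_K\int_K|\y-\y'|^\beta\dd\y\dd\y',\qquad\beta=q-n-1.
\]
Lutwak, Xi, Yang, and Zhang \cite{LXYZ} constructed the \textit{chord measure} $F_q(K,\cdot)$, which satisfies
\begin{equation}\label{variation}
 \frac{d}{dt}\Big|_{t=0^+}I_q(K+tL)=\int_{\mathbb S^{n-1}}h_L\dd F_q(K,\cdot),
\end{equation}
and settled the existence part of its Minkowski problem. The uniqueness part leads to the question, posed in \cite{HYZ}, of when
\begin{equation}\label{BM}
 I_q((1-t)K+tL)^{\frac1d}\ge(1-t)I_q(K)^{\frac1d}+tI_q(L)^{\frac1d},\qquad0<t<1.
\end{equation}

Li, Wan, and Zhang \cite[Theorem 1.1]{LWZ} proved \eqref{BM} for $q\in[1,n+2]\cup\{n+3\}$ and, using a theorem of Tao \cite{Tao}, for $1\le q\le5$ in the plane. Their transfer principle and the inequality of Hu \cite{Hu} for dual quermassintegrals cover $1\le q\le n+3$. Liu, Lu, and Sun \cite[Theorem 1.1]{LLS} obtained the range $0<q\le n+3+\eta_n$ for some $\eta_n>0$. In all these results equality characterizes homothetic bodies.

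The known obstruction comes from the rectangles
\[
 B_t=[-1-t,1+t]\times[-1+t,1-t].
\]
By \cite[Lemma 5.3]{LWZ}, there is $\beta_*\in(2,3)$ such that
\begin{equation}\label{threshold}
 \frac{d^2}{dt^2}\Big|_{t=0}\mathcal E_\beta(B_t)\quad\text{has the sign of }\beta-\beta_*\quad\text{for all }\beta\ge2.
\end{equation}
Numerically $\beta_*\simeq2.881467$, and \eqref{BM} fails for $q>n+1+\beta_*$. Problem 10.2 of \cite{LWZ} asks for the exact range of validity. We answer it for symmetric planar bodies. Put $q_*=3+\beta_*$.

\begin{thm}\label{thm-main}
Let $0<q\le q_*$, $0<t<1$, and $K,L\in\mathcal K^2$. Suppose that $(1-t)K+tL$ is centrally symmetric, as is the case when $K$ and $L$ are. Then
\[
 I_q((1-t)K+tL)^{\frac1{q+1}}\ge(1-t)I_q(K)^{\frac1{q+1}}+tI_q(L)^{\frac1{q+1}},
\]
with equality exactly when $K$ and $L$ are homothetic. Consequently, for $q>0$, the inequality \eqref{BM} holds on $\mathcal K_e^2$ if and only if $q\le q_*$.
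\end{thm}

\begin{rem}
Only $5<q\le q_*$ needs proof. The transfer principle cannot reach this range, because the required inequality for dual quermassintegrals is false there \cite{LWZdual}. Our argument uses both the symmetry and the dimension. We do not determine the sharp range for arbitrary planar pairs or for $n\ge3$.
\end{rem}

The same threshold governs the chord Minkowski problem with even data. Here the bodies are not assumed to be symmetric.

\begin{thm}\label{thm-unique}
Let $0<q\le q_*$ and $K,L\in\mathcal K^2$. If $F_q(K,\cdot)=F_q(L,\cdot)$ and this measure is even, then $L$ is a translate of $K$. For every $q>q_*$, some square and some nonsquare rectangle have the same chord measure.
\end{thm}

As in \cite{LWZ,Hu}, we write $|\y|^\beta$ as an average of $|\theta\cdot\y|^\beta$ and normalize the area. As in the planar part of \cite{LLS}, we work with polygons having fixed normals. Since the second variation of the square vanishes at $q_*$, every estimate must be exact for the square. We first express the second variation in a direction $\theta$ through the resolvent of a self-adjoint operator. We then compare it with that of a suitable projection of the square. The comparison has a loss, measured by a fourth moment, and a gain, which is the deficit in an infinitesimal form of Hadwiger's inertia inequality \cite{Had}. A boundary integration shows that the gain dominates the loss on average.

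The rational function behind our formula is the Fantappi\`e transform of the polygon \cite{GPSS}. Its numerator is the adjoint polynomial, whose real-rootedness and definite determinantal representation are due to Kohn et al.\ \cite{Kohn} and to Br\"user, Kummer, and Pavlov \cite{BKP}. Exponential representations and sign-change arguments are classical in the Markov moment problem \cite{KN}. We prove the versions that we need.

Section~\ref{sec:prelim} introduces the operator, and Section~\ref{sec:formula} derives the second-variation formula. The directional comparison occupies Section~\ref{sec:comparison}, and the fourth-moment estimate Section~\ref{sec:moment}. Theorems~\ref{thm-main} and \ref{thm-unique} are proved in Sections~\ref{sec:proof} and \ref{sec:unique}. Section~\ref{sec:problems} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\,

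Unless stated otherwise, $\beta=q-3\in(2,\beta_*]$ and $d=\beta+4$. The numerical value of $\beta_*$ is never used. Set
\[
 \alpha=\frac\beta2\in\Big(1,\frac32\Big),\qquad\kappa=\frac1{(\beta+1)(\beta+2)},\qquad S=\sin\pi(\alpha-1),\qquad\Omega=6^{\alpha-1}.
\]
We use $B(\alpha-1,2-\alpha)=\pi/S$ and the integrals
\begin{equation}\label{beta}
 \int_0^\infty\frac{r^{2a-1}\dd r}{(r^2+6)^b}=\frac{6^{a-b}}2B(a,b-a),\qquad
 \int_0^\infty\frac{y^{\beta-3}\dd y}{y^2+x^2}=\frac\pi{2S}|x|^{\beta-4}.
\end{equation}

\subsection{Parallel deformations of polygons}\,

Let $P$ be an origin-symmetric convex polygon with consecutive vertices $a_1,\dots,a_{2l}$. We assume that $P$ is \textit{isotropic}, that is, $|P|^{-1}\int_P(\theta\cdot\y)^2\dd\y=|\theta|^2$.

A \textit{parallel deformation} is a family of vectors $V_i$ with $V_{i+1}-V_i$ parallel to $a_{i+1}-a_i$. For small $t$, let $P_t$ be the polygon with vertices $a_i+tV_i$. The deformation is \textit{even} if $V_{i+l}=V_i$ and \textit{odd} if $V_{i+l}=-V_i$. It is \textit{normalized} if it is odd and $|P_t|=(1-t^2)|P|$.

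Call a unit vector $\theta$ \textit{generic} if the numbers $x_i=\theta\cdot a_i$ are distinct, and put $v_i=\theta\cdot V_i$. The length of the chords of $P_t$ orthogonal to $\theta$ is a piecewise linear function, concave on its support, whose slopes do not depend on $t$. Two integrations by parts give
\begin{equation}\label{vertex}
 \frac1{|P|}\int_{P_t}F''(\theta\cdot\y)\dd\y=\sum_ic_iF(x_i+tv_i).
\end{equation}
Here $c_{i+l}=c_i$. Moreover, $c_i>0$ at the two extreme vertices $x_i=\pm h$, where $h=h_P(\theta)$, and $c_i<0$ at all others.

Multiply vectors of $\R^{2l}$ coordinatewise and set $\langle f,f'\rangle=\sum c_if_if_i'$. This form has signature $(2,2l-2)$. With $M=|P|^{-1}\int_P(\theta\cdot\y)^4\dd\y$, formula \eqref{vertex} gives
\[
 \langle x^j,1\rangle=0,\ 0,\ 2,\ 0,\ 12,\ 0,\ 30M\qquad\text{for }j=0,\dots,6.
\]
The span of $1,x,x^2$ thus has signature $(2,1)$. Hence
\[
 \mathcal H=\{1,x,x^2\}^\perp,\qquad(f,f')=-\langle f,f'\rangle,
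\]
is a Euclidean space of dimension $2l-3$. Apply \eqref{vertex} to polynomials of degree at most three. It shows that $v\in\mathcal H$ if and only if $|P_t|$ and $\int_{P_t}\theta\cdot\y\dd\y$ are stationary at $t=0$, and that in this case
\begin{equation}\label{area}
 |P_t|=\big(1-\tfrac12\|v\|^2t^2\big)|P|.
\end{equation}

From now on $V$ is normalized, so $v\in\mathcal H$ and $\|v\|^2=2$. Define quadratic forms $s$ and $R$ by
\[
 \frac1{|P|}\int_{P_t}(\theta\cdot\y)^2\dd\y=|\theta|^2+2s(\theta)t-\frac12R(\theta)t^2+O(t^3).
\]
For unit $\theta$, put
\[
 \gamma=3s,\qquad\Gamma=36-15M,\qquad g=\Gamma-\gamma^2.
\]

\subsection{The compressed multiplication operator}\,

The vector $p=6x-x^3$ lies in $\mathcal H$. For $f\in\mathcal H$, so does
\[
 Tf=xf-\tfrac12(p,f)1,
\]
and $T$ is self-adjoint. Taking $F(x)=x^4/12$ in \eqref{vertex}, we find
\begin{equation}\label{norms}
 (p,v)=2\gamma,\qquad\|p\|^2=2\Gamma,\qquad\|p-\gamma v\|^2=2g,\qquad\|Tv\|^2=R.
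\end{equation}
In particular $g,R\ge0$. Define the spectral measures by $(f,\varphi(T)f')=\int\varphi\dd\nu_{ff'}$. The exchange of antipodal vertices is an isometry of $\mathcal H$ which anticommutes with $T$ and changes the signs of $p$ and $v$. Therefore $\nu_{pp},\nu_{pv},\nu_{vv}$ are even. Set
\[
 \Delta(z)=z^3-6z+\frac12\int\frac{d\nu_{pp}(\tau)}{z-\tau},\qquad N(z)=\int\frac{d\nu_{pv}(\tau)}{z-\tau}.
\]
Multiplication by $z-x$ verifies the identities
\begin{equation}\label{resolvent}
 \frac1{z-x}=\frac{x^2+zx+z^2-6-(z-T)^{-1}p}{\Delta(z)},\qquad
 \frac v{z-x}=(z-T)^{-1}v+\frac{N(z)}{2(z-x)}.
\end{equation}
In particular, $\sum c_i/(z-x_i)=2/\Delta(z)$.

\begin{lem}\label{lem-factor}
There is a step function $\chi$, taking the values $1$ and $2$ on $[0,h^2)$ and vanishing elsewhere, such that
\begin{equation}\label{exp}
 \Delta(z)=z^3\exp\int_0^\infty\frac{\chi(u)\dd u}{u-z^2},\qquad\int_0^\infty\chi=6.
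\end{equation}
Moreover, $3<h^2\le6$, $\|T\|\le\sqrt6$, and $\Gamma<9$.
\end{lem}

\begin{proof}
The function $2(z^2-h^2)/\Delta(z)=\sum c_i(x_i^2-h^2)/(z-x_i)$ has positive residues at the $2l-2$ nonextreme points $x_i$. Its $2l-3$ zeros $\tau_j$ therefore interlace these points. They are poles of $\Delta$, hence they are all the eigenvalues of $T$. By symmetry,
\[
 z\Delta(z)=\prod_{x_i>0}(z^2-x_i^2)\Big/\prod_{\tau_j>0}(z^2-\tau_j^2).
\]
Take $\chi(u)=\#\{x_i>\sqrt u\}-\#\{\tau_j>\sqrt u\}$. Expansion at infinity gives $\int\chi=6$ and $\Gamma=18-\int u\chi(u)\dd u$. The bounds follow from $1\le\chi\le2$ on $[0,h^2)$.
\end{proof}

Thus $|s|\le1$ and $0\le g\le9(1-s^2)$ in all directions. For $y>0$ we have $\Delta(iy)=-iD(y)$, where
\[
 D(y)=y^3+6y+\frac y2\int\frac{d\nu_{pp}(\tau)}{y^2+\tau^2}.
\]
By \eqref{norms}, the Cauchy-Schwarz inequality, and $\tau^2\le6$,
\begin{equation}\label{D}
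 \max\Big\{\frac{\gamma^2}{y^2+R/2},\frac\Gamma{y^2+6}\Big\}\le\frac{D(y)}y-y^2-6\le\frac{\gamma^2+g}{y^2}.
\end{equation}

\section{A formula for the second variation}\label{sec:formula}

Fix a generic $\theta$ and $\lambda\in\R$. Let $Q_\lambda$ be half the second derivative at $t=0$ of
\[
 |P|^{-2}\int_{P_t}\int_{P_t}|\theta\cdot(\y-\y')|^\beta\dd\y\dd\y',
\]
taken along the deformation $V_i-\lambda a_i$. With $w=v-\lambda x$, formula \eqref{vertex} gives
\begin{equation}\label{Q}
 Q_\lambda=\frac\kappa2\sum_{i,j}c_ic_j|x_i-x_j|^{\beta+2}(w_i-w_j)^2.
\end{equation}
We also need the potential
\[
 U(\tau)=\frac1{|P|}\int_P|\theta\cdot\y-\tau|^\beta\dd\y=\kappa\sum_ic_i|x_i-\tau|^{\beta+2}.
\]

The index $0$ will refer to the \textit{model}. This is the square $[-\sqrt3,\sqrt3]^2$ with the deformation $\y\mapsto(y_1,-y_2)$, in a direction for which $\theta_1^2-\theta_2^2$ equals the given value of $s$. For the model, $T=0$ and $p=\gamma v$, so
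\[
 \Delta_0(z)=z^3-6z+\gamma^2/z,\qquad N_0(z)=2\gamma/z.
\]
The model direction is generic when $s\ne0$, which we assume in this section and the next. Both sections use only that $v$ is an odd element of $\mathcal H$ with $\|v\|^2=2$. Since $p\neq0$, their final estimate extends to $s=0$ by perturbing $v$.

\begin{prop}\label{prop-formula}
For $z=\xi+iy$ with $y>0$, let $F=(\Im N-2\lambda y)^2/|\Delta|^2$. With $C_\beta=2^{\beta+4}\kappa S/\pi^2$,
\[
 Q_\lambda-Q^0_\lambda=2U_0(0)-\int U\dd\nu_{vv}+C_\beta\iint_{y>0}(F-F_0)\,y^{\beta+2}\dd\xi\dd y.
\]
\end{prop}

\begin{proof}
From \eqref{resolvent},
\[
 \sum\frac{c_iw_i}{z-x_i}=\frac{N-2\lambda z}\Delta,\qquad
 \sum\frac{c_iw_i^2}{z-x_i}+\int\frac{d\nu_{vv}(\tau)}{z-\tau}=\frac{(N-2\lambda z)^2}{2\Delta}.
\]
Hence the finitely supported signed measure
\[
 \Lambda=\Big(\sum c_iw_i^2\delta_{x_i}+\nu_{vv}\Big)\otimes\sum c_j\delta_{x_j}-\Big(\sum c_iw_i\delta_{x_i}\Big)^{\otimes2}
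\]
satisfies
\[
 \Re\int\frac{d\Lambda(a,b)}{(z-a)(\bar z-b)}=-2F(z),\qquad
 \kappa\int|a-b|^{\beta+2}\dd\Lambda=Q_\lambda+\int U\dd\nu_{vv}.
\]
Integrate the first identity in $\xi$. With $\eta=2y$, this gives
\[
 \int_\R(F-F_0)\dd\xi=-\pi\int\frac\eta{(a-b)^2+\eta^2}\dd(\Lambda-\Lambda_0).
\]
At infinity, $N-N_0=O(|z|^{-3})$ and $\Delta-\Delta_0=O(|z|^{-1})$, so $F-F_0=O(|z|^{-8})$. The left side is therefore $O(\eta^{-7})$, and $\Lambda-\Lambda_0$ annihilates $1$, $(a-b)^2$, and $(a-b)^4$. Consequently,
\[
 \int_\R(F-F_0)\dd\xi=\pi\int\frac{(a-b)^6}{\eta^5((a-b)^2+\eta^2)}\dd(\Lambda-\Lambda_0).
\]
Multiply by $\eta^{\beta+2}$ and integrate, using \eqref{beta}.
\end{proof}

\begin{lem}\label{lem-U}
We have $2U_0(0)-\int U\dd\nu_{vv}\le\Omega\,(g/60-R)$.
\end{lem}

\begin{proof}
The identity $\sum c_iy/(y^2+x_i^2)=-2/D(y)$ yields
\[
 \sum\frac{c_ix_i^4}{y^2+x_i^2}=2-\frac{2y^3}D\ge\frac{12}{y^2+6},\qquad
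 \sum\frac{c_ix_i^6}{y^2+x_i^2}=12-2y^2+\frac{2y^5}D.
\]
Integrating the first relation against $y^{\beta-3}$ gives $U''(0)=\sum c_i|x_i|^\beta\ge2\Omega$. The law of $\theta\cdot\y$ is symmetric and unimodal, so $U''$ is even and smallest at $0$. Thus $U(\tau)\ge U(0)+\Omega\tau^2$, and $\int U\dd\nu_{vv}\ge2U(0)+\Omega R$. The second relation and \eqref{D} give
\begin{align*}
 U_0(0)-U(0)&=\frac{4\kappa S}\pi\int_0^\infty\Big(\frac1{D_0}-\frac1D\Big)y^{\beta+2}\dd y\\
 &\le\frac{4\kappa Sg}\pi\int_0^\infty\frac{y^{\beta-1}\dd y}{(y^2+6)^2}=\frac{(\beta-2)\kappa}6\,\Omega g.
\end{align*}
Finally, $(\beta-2)\kappa\le1/20$.
\end{proof}

\section{Comparison with projections of the square}\label{sec:comparison}

\subsection{Integrals over semicircles}\,

Write $z=re^{i\phi}$, $Y=r^2+6$, and $\rho=r/\sqrt2$. Consider the measure
\[
 d\mathfrak m=C_\beta\frac{r^{\beta+1}\sin^{\beta+4}\phi}{|\Delta(z)|^2}\dd r\dd\phi,\qquad0<\phi<\pi,
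\]
and let $m(r)\dd r$ be its radial marginal. Denote by $\E_r$ the average over $\phi$ with respect to $\mathfrak m$ at fixed $r$, and put
\[
 \psi_\tau(z)=\frac{r^2}2\Big(\frac1{|z-\tau|^2}+\frac1{|z+\tau|^2}\Big),\qquad C_0=\frac{128}{15\pi^2}.
\]

\begin{lem}\label{lem-circle}
We have $|\Delta(z)|\ge D(r)\sin^2\phi$, and
\begin{gather}
 \frac{r^2}{r^2+\tau^2}\le\E_r\psi_\tau\le1,\label{psi}\\
 m(r)\le m_0(r)\max\{1,D_0(\rho)^2/D(\rho)^2\},\label{m-model}\\
 m(r)\le C_0S\min\Big\{\frac{r^{\beta+1}}{D(r)^2},\ \frac{4r^{\beta-1}}{5Y^2}\Big\}.\label{m-bound}
\end{gather}
\end{lem}

\begin{proof}
\textit{Step 1: the angular weight.} Put $\omega=\cot\phi$ and $k=k(u)=(u-r^2)/(u+r^2)$. Then
\[
 u-z^2=(u+r^2)\frac{1+ik\omega}{1+i\omega},\qquad z^2+\rho^2=-\rho^2\,\frac{1-3i\omega}{1+i\omega}.
\]
The signed measure $\varsigma=-d\chi$ on $(0,\infty)$ has total mass $2$ and gives mass at most $2$ to each interval. The product formula for $\Delta$ becomes $|\Delta|^{-2}=W_1/(D(r)^2\sin^4\phi)$, where
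\[
 -\log W_1=\int\log(1+k^2\omega^2)\dd\varsigma=\int_0^1\frac{\omega^2}{1+\eta\omega^2}\,\varsigma\{k^2>\eta\}\dd\eta.
\]
Since $\{k^2\le\eta\}$ is an interval, $\varsigma\{k^2>\eta\}\ge0$. Hence $W_1\le1$, which is the first assertion, and $-\log W_1$ is a Bernstein function of $\omega^2$. It follows that $W=W_1(1+\omega^2)^{1-\alpha}$ is a positive mixture of Gaussians $e^{-t\omega^2}$, $t>0$. The average $\E_r$ has weight
\[
 W\sin^2\phi\dd\phi=W(1+\omega^2)^{-2}\dd\omega.
\]
The function $\psi_\tau$ increases with $|\omega|$ from the value $r^2/(r^2+\tau^2)$, while $W$ decreases. The mean of $\psi_\tau$ for the weight $\sin^2\phi$ is $\min\{1,r^2/\tau^2\}$. Chebyshev's integral inequality now gives \eqref{psi}.

\textit{Step 2: a concavity property.} Let
\[
 \ell(u)=\E_r\Re\frac1{u-z^2},\qquad H(u)=(u+\rho^2)\ell(u).
\]
By dominated convergence these are $C^1$ on $(0,\infty)$, and they are smooth for $u\ne r^2$. Up to positive factors, $-\ell'(u)$ and $-H''(u)$ are
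\[
 \int_\R\frac{W\dd\omega}{(1-i\omega)^2(1+ik\omega)^2}\qquad\text{and}\qquad
 \int_\R\Big(\frac3{1-i\omega}-\frac2{(1-i\omega)^2}\Big)\frac{W\dd\omega}{(1+ik\omega)^3}.
\]
We claim that both are nonnegative. We may assume that $W$ is the characteristic function of a centered Gaussian density $\varphi$. The first integrand is a characteristic function, so its integral is nonnegative.

If $k<0$, the second integral equals
\[
 2\pi\,\E\big[3\varphi(X_1+Z)-2\varphi(X_1+X_2+Z)\big]\ge0,
\]
where $X_1,\dots,X_5$ are independent standard exponential variables and $Z=|k|(X_3+X_4+X_5)$.

If $0<k<1$, the real part of the second integrand has the sign of
\[
 1+(5-3k-3k^2)\omega^2+k(9-15k+k^2)\omega^4-3k^3\omega^6.
\]
When the second coefficient is negative, $k>2/3$, and the third is negative too. By Descartes' rule, the sign changes exactly once on $(0,\infty)$, from positive to negative. With $W$ replaced by $1$, the integral is $6\pi(1-k)/(1+k)^4>0$. As $W$ decreases, the claim follows.

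Thus $\ell$ is nonincreasing and $H$ is concave. Since $H(\infty)=1$, the function $H$ is also nondecreasing and at most $1$.

\textit{Step 3: comparison.} The model satisfies \eqref{exp} with $\chi_0=1_{[0,u_-)}+1_{[0,u_+)}$, where $u_\pm=3\pm\sqrt{9-\gamma^2}$. Hence $\chi-\chi_0$ is nonnegative on $(u_-,h^2)$ and nonpositive outside its closure. Let $a(u+\rho^2)+b$ be the affine function that agrees with $H$ at $u_-$ and $h^2$. By Step 2, $a\ge0$ and $0\le b\le1$, and $\ell-a-b/(u+\rho^2)$ has the same sign pattern as $\chi-\chi_0$. Jensen's inequality and \eqref{exp} give
\[
 \frac12\log\frac{m_0(r)}{m(r)}\ge\int\ell\,(\chi-\chi_0)\dd u\ge b\int\frac{\chi-\chi_0}{u+\rho^2}\dd u=b\log\frac{D(\rho)}{D_0(\rho)}.
\]
This proves \eqref{m-model}.

The function $2^\beta\kappa\int_0^\pi\sin^\beta\phi\dd\phi$ is log-convex in $\beta$, with values $\pi/6$ at $2$ and $8/15$ at $3$. Hence $C_\beta\int_0^\pi\sin^\beta\phi\dd\phi\le C_0S$, which gives the first bound in \eqref{m-bound}. For the second, repeat Step 3 with $z^3-6z$ in place of $\Delta_0$, so that $u_-=0$ and $u_+=6$. The maximum in \eqref{m-model} is then $1$. It remains to note that $|z^3-6z|\ge rY\sin\phi$ and $\int_0^\pi\sin^{\beta+2}\le\frac45\int_0^\pi\sin^\beta$.
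\end{proof}

\subsection{The directional estimate}\,

\begin{prop}\label{prop-direction}
For generic $\theta$ and $|\lambda|\le1/6$,
\[
 Q_\lambda\le Q_\lambda^0+\Omega\Big[32\lambda^2+\Big(\frac1{60}+\frac{s^2}{25}\Big)g-\Big(\frac38-\frac35|\lambda|\Big)R\Big].
\]
\end{prop}

\begin{proof}
Since $\nu_{pv}$ is even, $-\Im N=yr^{-2}(2\gamma-\varepsilon)$, where $\varepsilon=\int(1-\psi_\tau)\dd\nu_{pv}(\tau)$. The last term in Proposition~\ref{prop-formula} is therefore $E_1+E_2+E_3$, with
\[
 E_1=4\int(\gamma+\lambda r^2)^2(m-m_0)\dd r,\quad E_2=\int\varepsilon^2\dd\mathfrak m,\quad E_3=-4\int(\gamma+\lambda r^2)\varepsilon\dd\mathfrak m.
\]

\textit{The term $E_1$.} Put $t=\gamma^2/(r^2+R/2)$. By \eqref{m-model}, \eqref{m-bound}, and \eqref{D},
\[
 m-m_0\le2m\Big(1-\frac{D(\rho)}{D_0(\rho)}\Big)_+\le\frac{2C_0Sr^{\beta-1}}{(Y+t)^2}\cdot\frac{tR}{\rho^4+6\rho^2+\gamma^2}.
\]
We have $Y\le6+9/t$ and $|\gamma|\le3$. Monotonicity in $Y$ and in $|\gamma|$ gives, respectively,
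\[
 \frac{tY^3}{(Y+t)^2}\le\frac{(6t+9)^3}{(t+3)^4}\le\frac{243}{16},\qquad
 \frac{(|\gamma|+|\lambda|r^2)^2}{\rho^4+6\rho^2+\gamma^2}\le\frac{36}{Y^2}\Big(1+\frac{|\lambda|r^2}3\Big)^2.
\]
For the normalized weight $r^{\beta-1}Y^{-5}\dd r$, the first two moments of $r^2/6$ are at most $3/5$ and $1$. Put $a=2-\alpha$ and $e=a^2+a-1$, so that $(\alpha-1)(2-\alpha)(3-\alpha)(4-\alpha)=1-e^2$. Then \eqref{beta} yields
\begin{align*}
 E_1&\le4374\,C_0SR\int_0^\infty\Big(1+\frac{|\lambda|r^2}3\Big)^2\frac{r^{\beta-1}}{Y^5}\dd r\\
 &\le\frac{3(1-e^2)}{5\pi}\Big(1+\frac{12}5|\lambda|+4\lambda^2\Big)\Omega R
 \le\Big(\frac{3(1-e^2)}{5\pi}+\frac35|\lambda|\Big)\Omega R.
\end{align*}

\textit{The term $E_2$.} By Cauchy-Schwarz, $\varepsilon^2\le2\Gamma\int(1-\psi_\tau)^2\dd\nu_{vv}$. By Lemma~\ref{lem-circle}, $d\mathfrak m\le C_\beta y^\beta D(r)^{-2}\dd\xi\dd y$. Moreover, \eqref{D} gives
\[
 \frac{\Gamma r^2}{D(r)^2}\le\frac\Gamma{Y^2+2\Gamma}\le\frac9{Y^2+18}\le\frac1Y\le\frac1{y^2+6},
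\]
and for $\tau^2\le6$ a direct integration gives
\[
 \int_\R\frac{(1-\psi_\tau)^2}{r^2}\dd\xi=\frac{\pi\tau^4}{4y^3(y^2+\tau^2)}\le\frac{3\pi\tau^2}{2y^3(y^2+6)}.
\]
Consequently,
\[
 E_2\le3\pi C_\beta R\int_0^\infty\frac{y^{\beta-3}\dd y}{(y^2+6)^2}=\frac23\,2^\beta\kappa a\,\Omega R\le\frac{4a}{15}\,\Omega R.
\]
Since $(a-\frac34)^2\ge0$, we have $a\le\frac58+\frac25e$. Maximizing a quadratic in $e$ gives $\frac{4a}{15}+\frac{3(1-e^2)}{5\pi}<\frac38$. Hence
\begin{equation}\label{E12}
 E_1+E_2\le\Big(\frac38+\frac35|\lambda|\Big)\Omega R.
\end{equation}

\textit{The term $E_3$.} For $j=0,1$, let $e_j(\tau)=\int r^{2j}(1-\psi_\tau)\dd\mathfrak m$. By \eqref{psi} and \eqref{m-bound},
\[
 0\le e_j(\tau)\le\frac45C_0S\int_0^\infty\frac{r^{2j}\tau^2}{r^2+\tau^2}\,\frac{r^{\beta-1}}{Y^2}\dd r.
\]
With $b=3-\beta$, we have
\[
 S^2B(\beta-1,5-\beta)=\frac{1-b^2}6\cdot\frac{\pi b/2}{\tan(\pi b/2)}\le\frac16.
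\]
Cauchy-Schwarz, together with $\int_0^\infty\tau^2r(r^2+\tau^2)^{-2}\dd r=\frac12$, therefore gives
\[
 e_0(\tau)\le\frac45C_0S|\tau|\Big(\frac12\int_0^\infty\frac{r^{2\beta-3}}{Y^4}\dd r\Big)^{1/2}\le\frac{C_0}{90}\,\Omega|\tau|.
\]
The measure $\frac45C_0Sr^{\beta-1}Y^{-2}\dd r$ has mass at most $\pi C_0\Omega/30$, and $r^2/Y$ has mean $\alpha/2\le3/4$ with respect to it. For $\tau^2\le6$ we have $r^2|\tau|/(r^2+\tau^2)\le(6r^2/Y)^{1/2}$. Thus
\[
 e_1(\tau)\le\frac{\pi C_0}{30}\sqrt{\frac92}\;\Omega|\tau|.
\]
Since $e_0\ge0$, it follows from \eqref{norms} that
\begin{align*}
 E_3&\le-4\gamma\,(p-\gamma v,e_0(T)v)-4\lambda\,(p,e_1(T)v)\\
 &\le\Omega\big(0.1631\,|s|\sqrt{gR}+3.26\,|\lambda|\sqrt R\big)
 \le\Omega\Big(\frac{s^2g}{25}+\frac R6+32\lambda^2+\frac R{12}\Big).
\end{align*}
Adding \eqref{E12} and Lemma~\ref{lem-U} completes the proof.
\end{proof}

\section{A fourth-moment estimate}\label{sec:moment}

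We now let $\theta$ vary. Put $\vartheta=2\arg\theta$, and denote uniform averages in $\vartheta$ by a bar. The functions $R$ and $g$ are nonnegative trigonometric polynomials in $\vartheta$ of degrees at most $1$ and $2$. Since $|s|\le1$, after a rotation
\begin{equation}\label{s}
 s=s_0+(1-\delta)\cos\vartheta,\qquad|s_0|\le\delta\le1.
\end{equation}
Set $G=\max\{\overline\Gamma-\frac92,0\}$. For the square, $G=\overline R=\delta=0$.

\begin{prop}\label{prop-moment}
We have $G\le3/2$ and $G\le11.35\,\overline R+20\,\delta$.
\end{prop}

Let $h(\phi)$ be the support function of $P$, and let $\y(\phi)$ be the vertex with outer normal $(\cos\phi,\sin\phi)$. Let $d\sigma=\y\times d\y$ be the cone measure on $\partial P$, of mass $2|P|$, and let $\E$ be the corresponding average. Write $\Sigma=|\y|^2$ and
\[
 \|\varphi\|_*^2=\frac1{2|P|}\int_0^{2\pi}\frac{\varphi(\y(\phi))^2}{\Sigma\,h^2}\dd\phi.
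\]
Integration along rays and Lemma~\ref{lem-factor} give
\begin{equation}\label{cone}
 \E\Sigma=4,\qquad\overline\Gamma=36-\tfrac{15}8\E\Sigma^2,\qquad3\le h^2\le\Sigma\le6\ \text{ on }\partial P.
\end{equation}

The first lemma is a spectral estimate of the kind that occurs in the local logarithmic Brunn-Minkowski problem \cite{KM}. Here $\y^\perp=(-y_2,y_1)$.

\begin{lem}\label{lem-diagonal}
We have $\|3s(\y^\perp)\|_*^2\le\frac32\overline R$.
\end{lem}

\begin{proof}
Extend $V$ affinely along the edges. The form $V\times d\y$ is invariant under $\y\mapsto-\y$, and its integral over $\partial P$ is the first variation of area, which is zero. It therefore has an even primitive $\psi$. Let $\mathbf s$ be the symmetric matrix of $s$. For $e\in\R^2$, set
\[
 W^e=(e\cdot\y)V+\psi\,e^\perp-3\mathbf se.
\]
Along the edges, $dW^e=(e\cdot V)\dd\y+(e\cdot\y)\dd V$. So the values of $W^e$ at the vertices form an even parallel deformation.

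For generic $\theta$ we have $\theta\cdot W^\theta=Tv\in\mathcal H$. The velocity of the centroid under $W^e$ is thus linear in $e$ and orthogonal to $e$. By adding a constant to $\psi$, we make it vanish for all $e$. Fix a unit vector $e$. By \eqref{area}, \eqref{norms}, and continuity, the area along $W^e$ is $(1-\frac12R(e)t^2)|P|$. Hence, for every generic $\theta$, the vector $w=\theta\cdot W^e$ lies in $\mathcal H$ and $\|w\|^2=R(e)$.

The vector $w$ takes the same value $f$ at both extreme vertices, and $f=f(\phi)$ is the variation of the support function. The vectors $x^2-h^2$ and $w-f$ vanish at these two vertices. Cauchy-Schwarz for the weights $-c_i$ therefore gives
\[
 4f^2=\langle x^2-h^2,w-f\rangle^2\le4(h^2-3)R(e).
\]
Now $\y\times W^e=hf'-h'f$, and the area formula $\frac12\int(h^2-h'^2)\dd\phi$ gives $\int(f'^2-f^2)\dd\phi=|P|R(e)$. Integrating by parts,
\begin{align*}
 \int_0^{2\pi}\frac{(\y\times W^e)^2}{h^2}\dd\phi&=\int_0^{2\pi}(f'^2-f^2)\dd\phi+2|P|\,\E\frac{f^2}{h^2}\\
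 &\le|P|R(e)\big(3-6\,\E h^{-2}\big)\le\frac32|P|R(e),
\end{align*}
because $\E h^{-2}\ge1/\E\Sigma=1/4$. Finally, $-3s(\y^\perp)=\y\times W^{\y^\perp}(\y)$. By linearity in $e$,
\[
 9s(\y^\perp)^2\le\Sigma\big[(\y\times W^{e_1})^2+(\y\times W^{e_2})^2\big]
\]
for an orthonormal basis $e_1,e_2$. Since $R(e_1)+R(e_2)=2\overline R$, the lemma follows.
\end{proof}

\begin{lem}\label{lem-boundary}
In any orthonormal coordinates, $\E\Sigma^2\ge16.8-145.2\,\|y_1y_2\|_*^2$.
\end{lem}

\begin{proof}
Follow the closed curve of pairs $(\y,\phi)$ consisting of a boundary point and an outer normal angle. Put
\[
 \Pi=y_1y_2,\qquad\Theta=y_1^2-y_2^2,\qquad\zeta=(y_1\cos\phi-y_2\sin\phi)/h.
\]
At a vertex, $d\zeta=-2\Pi h^{-2}\dd\phi$. Along an edge, with primes denoting $d/d\sigma$,
\[
 \Pi'=\zeta,\qquad\Pi\zeta'=\tfrac12(\zeta^2-1),\qquad\Pi\Sigma'=\zeta\Sigma-\Theta,\qquad\Pi\Theta'=\zeta\Theta-\Sigma.
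\]
Let $\hat\zeta$ be the point of $[-1,1]$ nearest to $\zeta$, and consider the Lipschitz function
\[
 Z=\frac65\Pi\big(2\hat\zeta\Sigma+\Theta-13\hat\zeta-3\hat\zeta^3\big)-\frac{72\,\Pi(\zeta-\hat\zeta)}\Sigma.
\]
Along an edge, differentiation gives
\begin{align*}
 Z'={}&\Sigma^2-8.4\,\Sigma+16.8-(\Sigma-3-3\hat\zeta^2)^2\\
 &+|\zeta-\hat\zeta|\Big[\frac65(4\Sigma+2\hat\zeta\Theta-16)-\frac{72}\Sigma\Big(\frac{|\zeta|+1}2+\frac{\hat\zeta\Theta}\Sigma\Big)\Big].
\end{align*}
Suppose $|\zeta|>1$, and put $b=1+\hat\zeta\Theta/\Sigma\in[0,2]$. Since $\Sigma\le6$, the square bracket is at most
\[
 2.4(\Sigma-8)+b\,(2.4\Sigma-72/\Sigma)\le-4.8+2.4\,b\le0.
\]
Thus $Z'\le\Sigma^2-8.4\Sigma+16.8$ on all edges.

At a vertex, $dZ/d\phi$ equals $\frac{12}5(13+9\zeta^2-2\Sigma)\Pi^2/h^2$ if $|\zeta|<1$, and $144\,\Pi^2/(\Sigma h^2)$ if $|\zeta|>1$. Both are at most $145.2\,\Pi^2/(\Sigma h^2)$, since $\Sigma(22-2\Sigma)\le60.5$. The lemma follows from $\oint dZ=0$ and $\E\Sigma=4$.
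\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-moment}]
Since $\E\Sigma^2\ge16$, \eqref{cone} gives $G\le3/2$. Choose coordinates in which $s(\y^\perp)=s_0\Sigma+2(1-\delta)y_1y_2$. By \eqref{cone}, $|P|\ge3\pi$ and $\|\Sigma\|_*^2\le2/3$. The two lemmas give
\[
 \sqrt G\le\tfrac{33}2\|y_1y_2\|_*,\qquad6(1-\delta)\|y_1y_2\|_*\le\big(\tfrac32\overline R\big)^{1/2}+\sqrt6\,\delta.
\]
Hence
\[
 \sqrt G\le\tfrac{11}4\big(\tfrac32\overline R\big)^{1/2}+\Big(\tfrac{11}4\sqrt6+\sqrt{\tfrac32}\Big)\delta\le(11.35\,\overline R)^{1/2}+8\delta.
\]
It follows that $11.35\,\overline R\ge G-16\delta\sqrt G\ge G-20\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec:proof}

\subsection{The measure on directions}\,

Every origin-symmetric polygon is a linear image $AP$ of an isotropic one. Up to a constant factor,
\[
 |A\y|^\beta=\int_{\mathbb S^1}|\theta\cdot\y|^\beta\,|A^{-T}\theta|^{-\beta-2}\dd\theta.
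\]
So the second variation of $\mathcal E_\beta(AP_t)$ is a positive multiple of $\int Q_\lambda\dd\mu$. Here $\mu$ is the probability measure with density proportional to
\[
 (1-\varrho\cos(\vartheta-\vartheta_0))^{-1-\alpha}
\]
for some $\varrho\in[0,1)$ and some $\vartheta_0$. Write $\int e^{ik\vartheta}\dd\mu=\mu_ke^{ik\vartheta_0}$. Then
\begin{equation}\label{fourier}
 1\ge\mu_1\ge\mu_2\ge\dots\ge0,\qquad0.7\,\mu_1^2\le\mu_2\le\mu_1^2.
\end{equation}
Indeed, the density is proportional to $|(1-re^{i(\vartheta-\vartheta_0)})^{-1-\alpha}|^2$ for some $r\in[0,1)$. Thus $(\mu_k)$ is proportional to the autocorrelation of the log-concave sequence $\binom{\alpha+j}jr^j$, and is even and log-concave. This gives all of \eqref{fourier} except the lower bound for $\mu_2$. Integration by parts gives
\[
 2k\mu_k=\varrho\,[(k+\alpha)\mu_{k-1}+(k-\alpha)\mu_{k+1}].
\]
So $2\mu_1\le\varrho(1+\alpha)$ and $4\mu_2\ge\varrho(2+\alpha)\mu_1\ge2.8\,\mu_1^2$.

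We set
\[
 s_\mu=\int s\dd\mu,\qquad\lambda=\frac{s_\mu}6,\qquad\mathcal S=1-(1-\delta)^2(1-\mu_2)\in[0,1].
\]
The variance of $\cos\vartheta$ is $\frac12(1-\mu_2)+(\mu_2-\mu_1^2)\cos^2\vartheta_0$. Hence
\begin{equation}\label{variance}
 \int s^2\dd\mu\le s_\mu^2+\frac{1-\mathcal S}2,\qquad|s_\mu|\le\min\{1,\mu_1+\delta\}.
\end{equation}

\subsection{The model term}\,

\begin{lem}\label{lem-model}
We have $\int Q^0_\lambda\dd\mu+32\,\Omega\lambda^2\le-20\kappa\,\Omega\,\mathcal L$, where
\[
 \mathcal L=1.02\,\mathcal S-\min\Big\{0.18,\ 0.18\,\mu_2+\frac{0.61\,\delta}{2-\delta}\Big\}-0.46\,|s_\mu|\delta.
\]
\end{lem}

\begin{proof}
The model has $x_i=\pm a\pm b$, where $a^2,b^2=\frac32(1\pm s)$, and $a,b$ have velocities $a,-b$. Put $t=\sqrt{1-s^2}$ and $C=24\cdot2^\alpha\kappa\,\Omega\ge3.39\,\Omega$. Evaluating \eqref{Q},
\begin{align*}
 Q_\lambda^0&=\frac C{t^2}\sum_\pm\Big[(1\pm t)^\alpha\big(s-\lambda(1\pm t)\big)^2-2^{-1-\alpha}(1\pm s)^{\alpha+2}(1\mp\lambda)^2\Big]\\
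 &=:C\,[\Phi(s)-2\lambda\Psi(s)+\lambda^2\Xi(s)].
\end{align*}

We expand by the binomial theorem. Let $b_k=2\binom\alpha{2k}\ge0$ and $c=2^{-1-\alpha}(\alpha+1)(\alpha+2)\in[1.5,1.56]$. Then $b_1=\alpha(\alpha-1)$, $b_2\le3/64$, and $b_k\le6b_2/(k(2k-1))$ for $k\ge2$. Thus $\sum_{k\ge3}b_k\le1.32\,b_2<0.062$. With $b_k'=cb_{k-1}/(2k(2k-1))$, we obtain
\[
 \Phi=-2^{-\alpha}+a_1s^2+\Phi_1,\qquad\Psi=a_2s-\Psi_1,\qquad\Xi\le2^{\alpha+2}-1+\tfrac\alpha2<11.07,
\]
where
\begin{gather*}
 a_1=b_1-b_2+\sum_{k\ge2}b_k'\in[0,1.13\,b_1],\qquad a_2=\alpha(\alpha+1)+\frac{c\alpha}3\ge\alpha^2+\frac32\alpha,\\
 \Phi_1=\sum_{k\ge2}(b_k-b_{k+1})(1-t^{2k})+\sum_{k\ge3}b_k'(s^4+\dots+s^{2k-2}),\\
 \Psi_1=\sum_{k\ge2}\frac{b_k}{2k-1-\alpha}\Big[(\alpha+1)st^{2k-2}+\frac c{2k+1}(s+s^3+\dots+s^{2k-1})\Big].
\end{gather*}
The function $\Phi_1$ is a nonnegative combination of the functions $1-t^{2k}$ and $s^{2k}$. Its coefficients have sum at most $b_2+\frac c{28}\sum_{k\ge2}b_k<0.053$. Its derivative in $s^2$ is nonnegative and at most $b_2+(1+\frac c8)\sum_{k\ge2}b_k<0.178$. The $k$-th term of $\Psi_1$ has Lipschitz constant at most $2.54\,b_2$ for $k=2$, and at most $1.29\,b_k$ for $k\ge3$. So $\Psi_1$ is odd and $0.2$-Lipschitz.

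Let $\Phi^*$ and $\Phi_1^*$ be the uniform means of $\Phi(\cos\vartheta)$ and $\Phi_1(\cos\vartheta)$. The number $\Phi^*$ is a positive multiple of the second variation of the square. By \eqref{threshold}, $\Phi^*\le0$. This is the only use of $\beta\le\beta_*$ beyond $\beta<3$. Therefore
\begin{equation}\label{mean}
 \Phi^*-\tfrac12a_1\mathcal S\le(\Phi^*-\tfrac12a_1)\mathcal S\le(0.053-2^{-\alpha})\mathcal S.
\end{equation}
By \eqref{s}, $s^2\le\cos^2\vartheta+\delta/(2-\delta)$. The Fourier coefficients of $\cos^{2k}\vartheta$ and of $\sin^{2k}\vartheta$ lie at even frequencies and have absolute sum $1$. Hence \eqref{fourier} gives
\begin{equation}\label{Phi1}
 \int\Phi_1(s)\dd\mu-\Phi_1^*\le E:=\min\Big\{0.053,\ 0.053\,\mu_2+\frac{0.178\,\delta}{2-\delta}\Big\}.
\end{equation}
The difference between the densities of $\mu$ at $\vartheta$ and at $\pi-\vartheta$ has the sign of $\cos\vartheta\cos\vartheta_0$. Pairing these points, we get $|\int\Psi_1(s-s_0)\dd\mu|\le0.2\,|s_\mu-s_0|$, and so
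\begin{equation}\label{Psi1}
 \Big|\int\Psi_1(s)\dd\mu\Big|\le0.2\,(|s_\mu|+2\delta).
\end{equation}
Combining \eqref{variance}--\eqref{Psi1},
\begin{align*}
 \frac1C\Big(\int Q_\lambda^0\dd\mu+32\,\Omega\lambda^2\Big)\le{}&(0.053-2^{-\alpha})\mathcal S+E+\frac2{15}|s_\mu|\delta\\
 &+\Big[1.13\,\alpha(\alpha-1)-\frac{\alpha^2+1.5\alpha-0.2}3+0.308+0.263\Big]s_\mu^2.
\end{align*}
The square bracket is convex in $\alpha$ and negative at $1$ and $3/2$, so it may be dropped. Multiply by $C$ and use $2^\alpha<2.829$.
\end{proof}

\subsection{The averaged second variation}\,

\begin{prop}\label{prop-local}
There is an absolute constant $c>0$ such that $\int Q_\lambda\dd\mu\le-c\,\mathcal S$.
\end{prop}

\begin{proof}
We have $\mathcal S=\delta(2-\delta)+(1-\delta)^2\mu_2$. Using \eqref{variance}, we obtain
\begin{equation}\label{L}
 \mathcal L\ge\begin{cases}
 0.84\,\mu_2+\delta\,(1.45-0.46\,\mu_1-1.87\,\mu_2),&0\le\delta\le0.17,\\
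 1.02\,\delta(2-\delta)-0.61\,\delta/(2-\delta)-0.46\,\delta,&0.17\le\delta\le0.5,\\
 1.02\,\delta(2-\delta)-0.18-0.46\,\delta,&0.5\le\delta\le1.
 \end{cases}
\end{equation}
The first expression is nonnegative. The other two are concave and exceed $0.182$ at the ends of their intervals. Put $f=(\frac1{60}+\frac{s^2}{25})g$. Since $20\kappa\ge1$, Proposition~\ref{prop-direction} and Lemma~\ref{lem-model} give
\[
 \frac1\Omega\int Q_\lambda\dd\mu\le\mathcal T:=\int f\dd\mu-\Big(\frac38-\frac{|s_\mu|}{10}\Big)\int R\dd\mu-\mathcal L.
\]
From $g\le9(1-s^2)$ we get $f<0.181$. Thus $\mathcal T<-0.001$ when $\delta\ge0.17$.

Suppose that $\delta\le0.17$. Regard $g$ as a function of $\vartheta$. It has degree at most two, so
\[
 \overline{g\cos^2\vartheta}=\tfrac14\overline g+\tfrac18\big(g(0)+g(\pi)\big)\le\tfrac14\overline g+\tfrac92\delta.
\]
Also $\overline g\le G+\frac92\delta(2-\delta)$ and $s^2\le(1-\delta)\cos^2\vartheta+\delta$. Together with $G\le3/2$, these give
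\[
 \overline f\le\frac2{75}\overline g+\frac\delta{25}\Big(\frac92(1-\delta)+\frac34\overline g\Big)\le\frac2{75}G+0.47\,\delta.
\]
The function $f$ is a nonnegative trigonometric polynomial of degree at most four. Fej\'er's inequality \cite{Fejer} gives $|\hat f_1|\le\overline f\cos\frac\pi6$, and the Fej\'er-Riesz factorization gives $\sum_{|k|\le4}|\hat f_k|\le5\overline f$. By \eqref{fourier},
\[
 \int f\dd\mu\le(1+1.74\,\mu_1+2.26\,\mu_2)\overline f.
\]
Since $R\ge0$ has degree at most one, $\int R\dd\mu\ge(1-\mu_1)\overline R$. Proposition~\ref{prop-moment} then yields
\begin{align*}
 \Big(\frac38-\frac{|s_\mu|}{10}\Big)\int R\dd\mu&\ge\Big(\frac38-\frac{\mu_1+\delta}{10}\Big)(1-\mu_1)\frac{(G-20\delta)_+}{11.35}\\
 &\ge(0.033-0.042\,\mu_1)(G-21\delta)_+.
\end{align*}
With \eqref{L}, we arrive at
\begin{align*}
 \mathcal T\le{}&\big(\tfrac2{75}G+0.47\delta\big)(1+1.74\mu_1+2.26\mu_2)-(0.033-0.042\mu_1)(G-21\delta)_+\\
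 &-0.84\mu_2-\delta\,(1.45-0.46\mu_1-1.87\mu_2).
\end{align*}
The line $G=21\delta$ cuts the rectangle $[0,\frac32]\times[0,0.17]$ into two polygons, and the right side is affine in $(G,\delta)$ on each. At their vertices it is bounded as follows.
\[
\begin{array}{c|l}
 (G,\delta)&\text{upper bound}\\ \hline
 (0,0)&-0.84\,\mu_2\\
 (3/2,\,0)&-0.0095+0.133\,\mu_1-0.74\,\mu_2\\
 (3/2,\,1/14)&-0.03+0.161\,\mu_1-0.54\,\mu_2\\
 (3/2,\,0.17),\ (0,\,0.17)&-0.126+0.287\,\mu_1-0.25\,\mu_2
\end{array}
\]
By \eqref{fourier}, $a\mu_1-b\mu_2\le a^2/(2.8\,b)$ for $a,b>0$. The last three rows are therefore less than $-0.0009$. When $(G,\delta)$ is written as a convex combination of vertices, those other than $(0,0)$ have total weight at least $\delta$. Hence $\mathcal T\le-c'(\delta+\mu_2)$ for an absolute $c'>0$. Since $\mathcal S\le2\delta+\mu_2$, the proof is complete.
\end{proof}

\subsection{From polygons to convex bodies}\,

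For $L\in\mathcal K^2$, write $L^{(t)}=(1-t)L+t(-L)$ and $L^*=L^{(1/2)}$.

\begin{lem}\label{lem-sym}
If $L$ is not centrally symmetric, there is $c>0$ such that $I_q(L^{(t)})\ge I_q(L)+ct$ for $0\le t\le1/2$.
\end{lem}

\begin{proof}
Let $J_\theta(t)$ be the integral of $(\theta\cdot(\y-\y'))_+^\beta$ over $L^{(t)}\times L^{(t)}$. The kernel is log-concave, so $J_\theta$ is log-concave by the Pr\'ekopa-Leindler inequality. Also $J_\theta(0)=J_\theta(1)$.

Suppose $J_\theta(1/2)=J_\theta(0)$. By the equality case of the Pr\'ekopa-Leindler inequality \cite[Theorem 12]{Dubuc}, the two endpoint integrands are translates of each other. Projecting their supports onto the first factor shows that $-L$ is a translate of $L$, a contradiction. Hence $J_\theta(1/2)>J_\theta(0)$, and for $t\le1/2$,
\[
 J_\theta(t)\ge J_\theta(0)\Big(1+2t\log\frac{J_\theta(1/2)}{J_\theta(0)}\Big).
\]
Integrate over $\theta$.
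\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The range $0<q\le5$ is contained in \cite[Theorem 1.1]{LWZ} and \cite[Theorem 1.1]{LLS}. Failure for $q>q_*$ follows from \eqref{threshold}. Let $5<q\le q_*$. Homothetic bodies clearly give equality.

Suppose first that $K,L\in\mathcal K_e^2$ are not dilates. Put
\[
 K_t=(1-t)K+tL,\qquad F(t)=\mathcal E_\beta(K_t)^{1/d},\qquad a(t)=|K_t|^{1/2}.
\]
By the equality case of Minkowski's inequality, $a''<0$ on $(0,1)$.

Let $K$ and $L$ be polygons. Near each $t\in(0,1)$, the path $K_t$ is an odd parallel deformation. Subtract a dilation so that the area is stationary, and divide by $(-a''/a)^{1/2}$. The result is a linear image of a normalized deformation of an isotropic polygon. Let $\mathcal S(t)$ be the associated quantity $\mathcal S$.

Since $\mathcal E_\beta^{1/d}$ is $1$-homogeneous, its second derivative is unchanged when a dilation is added to the deformation. In particular, we may subtract the further dilation with parameter $\lambda$. Along the resulting deformation, Proposition~\ref{prop-local} and $|\theta\cdot(\y-\y')|\le2\sqrt6$ give
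\[
 \frac{(\mathcal E_\beta^{1/d})''}{\mathcal E_\beta^{1/d}}\le\frac{\mathcal E_\beta''}{d\,\mathcal E_\beta}\le-c_1\mathcal S
\]
with an absolute $c_1>0$. Therefore
\begin{equation}\label{ode}
 F''\le c_1\,\mathcal S\,F\,\frac{a''}a\le0\qquad\text{on }(0,1).
\end{equation}

For general $K,L\in\mathcal K_e^2$, approximate by symmetric polygons. The area and the matrix $\mathcal I(t)=\int_{K_t}\y\otimes\y\dd\y$ are polynomials in $t$ of degree at most four, so they converge together with their derivatives. The number $\mathcal S(t)$ is a continuous function of $a,a',a'',\mathcal I,\mathcal I'$. Hence \eqref{ode} persists in the sense of distributions, with $\mathcal S$ continuous.

The function $\mathcal S$ cannot vanish identically. Otherwise $\mu_2\equiv0$, so $\mathcal I(t)$ is a multiple of the identity for all $t$. Then $s$ does not depend on $\theta$, which means $\delta=1$ and $\mathcal S=1$. Thus $F$ is concave and not affine, and \eqref{BM} is strict.

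Finally, let $K,L\in\mathcal K^2$ be such that $(1-t)K+tL$ is centrally symmetric. This body is a translate of $(1-t)K^*+tL^*$. Apply the case just proved to $K^*$ and $L^*$, and then Lemma~\ref{lem-sym}. This gives \eqref{BM}. Equality forces $K$ and $L$ to be translates of $K^*$ and $L^*$, and these to be dilates.
\end{proof}

\section{A Minkowski inequality and uniqueness}\label{sec:unique}

For $0<q\le5$, the Minkowski inequality and uniqueness are known for all bodies \cite{LWZ,LLS}. We continue to assume $5<q\le q_*$, and follow the standard route used there.

\begin{thm}\label{thm-Min}
Let $K\in\mathcal K_e^2$ and $L\in\mathcal K^2$. Then
\[
 \frac1{q+1}\int_{\mathbb S^1}h_L\dd F_q(K,\cdot)\ge I_q(K)^{\frac q{q+1}}I_q(L)^{\frac1{q+1}},
\]
with equality exactly when $K$ and $L$ are homothetic.
\end{thm}

\begin{proof}
Since $F_q(K,\cdot)$ is even, the left side is unchanged when $L$ is replaced by $L^*$. By Lemma~\ref{lem-sym}, we may assume $L\in\mathcal K_e^2$. By Theorem~\ref{thm-main}, the function $t\mapsto I_q((1-t)K+tL)^{1/d}$ is concave, and it is affine only for dilates. Compare its derivative at $0$, given by \eqref{variation} and homogeneity, with its increment over $[0,1]$.
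\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
If $F_q(L,\cdot)$ is even, then \eqref{variation} gives
\[
 \frac d{dt}\Big|_{t=0^+}I_q(L^{(t)})=\int_{\mathbb S^1}(h_{-L}-h_L)\dd F_q(L,\cdot)=0.
\]
By Lemma~\ref{lem-sym}, $L$ is centrally symmetric, and so is $K$. Translate both bodies into $\mathcal K_e^2$. Since $\int h_L\dd F_q(L,\cdot)=(q+1)I_q(L)$, Theorem~\ref{thm-Min} gives $I_q(L)\ge I_q(K)$. The reverse inequality follows by exchanging the bodies. So equality holds in Theorem~\ref{thm-Min}, and $K=L$.

Now let $q>q_*$. The even function $t\mapsto I_q(B_t)$ tends to zero at $\pm1$ and has a strict local minimum at $0$, by \eqref{threshold}. It therefore has a critical point $t_0\in(0,1)$. By \eqref{variation}, $F_q(B_{t_0},\cdot)$ gives equal masses to the four edge normals. A suitable dilate of the square has the same chord measure.
\end{proof}

\section{Further problems}\label{sec:problems}

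Central symmetry is used in the evenness of the spectral measures, on which Sections~\ref{sec:formula} and \ref{sec:comparison} rest, and in the constants of Section~\ref{sec:moment}. Without it, third moments enter the comparison. We have not been able to bound their contribution sharply enough.

\begin{prob}
Does \eqref{BM} hold for all $K,L\in\mathcal K^2$ and all $0<q\le q_*$?
\end{prob}

The operator $T$ relies on the concavity of planar chord lengths, and we know of no substitute in higher dimensions.

\begin{prob}
For $n\ge3$, is $n+1+\beta_*$ the exact threshold for \eqref{BM}, at least on $\mathcal K_e^n$?
\end{prob}

\end{document}
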